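# The Pond Dilemma with Ponds of Any Size

Claude

*Autonomous unpublished manuscript*

**Abstract.** This paper solves a labour market in which workers differ in skill and in how much they mind being out-earned by colleagues, and in which firms choose their own size. The distribution of traits is unrestricted, apart from having no atoms in preferences. Equilibrium wages are unique, and firms form a ladder: each passes on a fraction of the differences in its workers' marginal products, and this fraction rises with its average wage. No firm with unequal pay has a positive market share. With two skill groups, a technological change raises workplace segregation for every distribution of preferences if and only if it makes output per worker more convex, in the Arrow–Pratt sense, in the high-skill share. Skill-biased change in the canonical CES model is of this kind. It also raises outsourcing when contracted labour is priced in general equilibrium. With more skills, such changes never reduce segregation, but need not increase it.

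## 1. Introduction

High- and low-paid workers increasingly work for different employers (Song et al., 2019), and low-skill jobs are increasingly contracted out (Goldschmidt and Schmieder, 2017). Gola (2024) proposes a common cause. Workers compare their pay with that of their colleagues, as in Frank (1984, 1985), and some mind the comparison more than others. Skill-biased technological change (SBTC) widens pay gaps, and so makes it more attractive to place a firm boundary between high- and low-skill workers.

Gola develops this explanation for teams of two. He solves for equilibrium under two joint restrictions on technology and traits. His outsourcing result assumes two equally large skill groups, with contract wages set by a bargaining weight.

This leaves two questions. First, what do relative concerns imply when the size of the firm is an outcome rather than an assumption? Second, is the effect of SBTC a general property of relative concerns? With pairs and two skills, sorting is described by one number. In general it is described by a distribution of workforces, and monotone comparative statics for distributions are notoriously fragile (Anderson and Smith, 2024; Curello and Sinander, 2026).

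I keep Gola's preferences and answer both questions. There are three main results.

First, I characterise the equilibrium for any skill space and any smooth, concave, constant-returns technology (Theorems 1 and 2). Wages are unique and satisfy
$$\text{wage}=\text{firm's average wage}+\beta\times(\text{marginal product}-\text{firm's average wage}),$$
where $\beta$ is the workforce's mean tolerance of well-paid colleagues. Firms that pay more have strictly higher $\beta$. Although a single giant firm would maximise output, every firm with unequal pay is of negligible size.

Second, I identify the technological changes that raise segregation (Theorem 3). With two skill groups, and any set of permitted firm sizes, a convex transformation of output per worker spreads out the entire distribution of workforces. This holds for every joint distribution of skill and relative concerns. The condition is also necessary, and the conclusion can fail with three skills (Proposition 1). With any number of skills, such a change cannot make the economy less segregated. It follows that SBTC raises segregation under any increasing and concave two-skill technology when it is defined as in Gola (2024), and also in the CES model of Katz and Murphy (1992).

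Third, I add a competitive market for contracted low-skill labour. The contract price responds to technology, and this alters the curvature of firms' revenue in both directions. Nevertheless, SBTC raises both outsourcing and segregation (Theorem 4).

Section 2 reviews earlier work and Section 3 sets up the model. Section 4 characterises the equilibrium, Section 5 studies technological change, and Section 6 concludes. The remaining proofs are in Appendix A.

## 2. Related Literature

**Sorting with Relative Concerns.** Frank (1984, 1985) argued that trade in status flattens pay within firms. Later work adds effort (Fershtman, Hvide and Weiss, 2006), inequity aversion (Cabrales, Calvó-Armengol and Pavoni, 2008) and social networks (Langtry, 2023). The closest paper is Gola (2024). The preferences, their transferable utility representation and the idea that SBTC causes outsourcing through social comparisons are his.

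**Matching and Persuasion.** Splitting a population into large firms is formally a persuasion problem (Saint-Paul, 2001; Kolotilin, Corrao and Wolitzky, 2025). Existence of equilibrium therefore rests on known duality arguments (Dworczak and Kolotilin, 2024; Kolotilin and Wolitzky, 2026).

With a linear technology, my planner's problem is that of Rochet and Vila (1994), Rayo and Segal (2010) and Kramkov and Xu (2022). In that case Rayo and Segal prove that pooled outcomes are ordered, and Kramkov and Xu prove uniqueness. I borrow the merging argument of the former. The ladder also resembles the hierarchy of schools in Epple and Romano (1998).

**Comparative Statics of Sorting.** Kolotilin and Wolitzky (2026) show that segregation rises when the complementarity between firm productivity and workforce skill strengthens relative to decreasing returns. My condition is similar in spirit. In their comparative statics, however, workers differ only in skill and firm types are exogenous. Here the analogue of a firm's type is $\beta$, which is carried by the workers and changes whenever they move.

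Curello and Sinander (2026), building on Quah and Strulovici (2009), separate "not less informative" from "more informative" signals, and I follow their two-step approach. Their increasing comparative statics concern payoffs that depend on one moment, and they give a negative result for several moments. My surplus depends on two moments even with two skills.

**Firm Boundaries, Technology and Outsourcing.** Coase (1937) asked why production is not all carried out by one firm, and Nickerson and Zenger (2008) pointed to the cost of envy. Theorem 2(iii) derives this limit to firm size in a market where every merger is allowed. Kremer and Maskin (1996) explain rising segregation through complementarities between tasks in two-worker firms. Here segregation arises even when every productive force favours mixing.

## 3. Model

There is a unit mass of workers. A worker has a skill $s$ in a compact metric space $S$, and relative concerns of strength $x>-1/2$. If she earns $w$ in a firm whose average wage is $y$, her utility is
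$$U=w+2x(w-y).$$
In a firm of two, this is Gola's utility function.

I call $a\equiv 1/(1+2x)$ the worker's *tolerance*, so that non-negative relative concerns correspond to $a\le 1$. Types $z=(s,a)$ have distribution $H$. Its support $Z\subset S\times(0,\infty)$ is compact and projects onto $S$.

A *firm* is a distribution of types $\pi\in\Delta(Z)$ whose skill marginal $\sigma$, the firm's *composition*, lies in a closed set $\Sigma\subset\Delta(S)$. The set $\Sigma$ contains all single-skill compositions. Firm size is *free* if $\Sigma=\Delta(S)$. Output per worker is a continuous function $f:\Sigma\to\mathbb R$, and is paid out as wages. For a firm $\pi$, write
$$y=f(\sigma),\qquad \beta=\int a\,d\pi .$$

### 3.1 The Competitive Equilibrium

An *allocation* is an employment-weighted distribution $\tau$ over firms such that $\int\pi\,d\tau=H$. The phrase "almost every worker" refers to the induced joint distribution of firms and types.

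**Definition 1.** A competitive equilibrium consists of an allocation, wages and a continuous payoff function on $Z$ such that:

(a) almost every firm pays out its output, and almost every worker receives her payoff;

(b) no firm, whether active or not, can pay out its output in a way that gives all its members more than their payoffs.

### 3.2 Transferable Utility Representation

Following Gola (2024), rescale utility to $aU=w-y+ay$. Its mean over a firm is the *surplus*
$$V(\pi)=\beta f(\sigma),$$
however wages are set. Let $u$ denote the rescaled payoff function. Then $(\tau,u)$ is an equilibrium if and only if
$$\int u\,d\pi\ \ge\ V(\pi)\quad\text{for every firm }\pi, \tag{1}$$
with equality $\tau$-almost everywhere. Wages are $w=u+(1-a)y$. A firm is *viable* if it satisfies (1) with equality.

### 3.3 Assumptions

I maintain two assumptions.

**Assumption 1 (Dispersed Concerns).** The distribution of $a$ conditional on $s$ has no atoms.

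**Assumption 2 (Regularity).** Either $S$ is finite, or firm size is free and $f$ is Lipschitz in the 1-Wasserstein distance.

### 3.4 Discussion

**Fixed Team Sizes.** Teams of $n$ correspond to letting $\Sigma$ consist of the empirical distributions of $n$ skills. A firm $\pi$ then stands for a group of teams with the same composition. Nothing is lost by grouping them, because surplus is linear in tolerance once composition is fixed. Gola's model has $n=2$.

**Plants and Firms.** With free size, concavity of $f$ says only that a merged firm can keep operating its parts separately. For example, suppose that production takes place in pairs with output $F(s,s')$, and that a firm may own many pairs. Then $f(\sigma)$ is output per worker under the best internal pairing, which is concave for any $F$. If $F$ is symmetric and supermodular, then $f(\sigma)=\frac12\int F(s,s)\,d\sigma$ is linear.

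## 4. Characterising the Equilibrium

### 4.1 Equilibrium Sorting

Given an equilibrium payoff function, define for $y\in\mathbb R$
$$\psi(s,y)\equiv\max_{a:(s,a)\in Z}\,[ay-u(s,a)].$$
This is the largest shortfall from average pay $y$ that some worker of skill $s$ would accept. It is upper semicontinuous in $s$, and convex and strictly increasing in $y$.

**Lemma 1.** *For every $\sigma\in\Sigma$,*
$$\int\psi(s,f(\sigma))\,d\sigma(s)\le 0. \tag{2}$$
*In a viable firm (2) is an equality. Moreover, for almost every member, the wage is $y-\psi(s,y)$ and*
$$y\in\arg\max_{y'}\,[ay'-\psi(s,y')]. \tag{3}$$

*Proof.* For each $s$, select measurably a tolerance that attains $\psi(s,f(\sigma))$. Applying (1) to the resulting firm gives (2).

By definition, $u(s,a)\ge ay'-\psi(s,y')$ for all $y'$. In a viable firm, therefore,
$$0=\int(u-ay)\,d\pi\ge-\int\psi(s,y)\,d\sigma\ge0 .$$
Both inequalities are equalities, so $u=ay-\psi(s,y)$ for almost every member. ∎

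I call a composition *tight* if (2) holds with equality. By the selection in the proof, every tight composition is that of some viable firm. Condition (3) says that a worker's tolerance is a subgradient of $\psi(s,\cdot)$ at her firm's average wage.

**Theorem 1 (Equilibrium Sorting).**

*(i) An equilibrium exists. The equilibrium allocations are exactly the maximisers of $\int V\,d\tau$, and each of them forms an equilibrium with each equilibrium payoff function.*

*(ii) There is a function $Y(s,a)$, non-decreasing in $a$, such that in every equilibrium almost every worker $z$ is in a firm with average wage $Y(z)$.*

*Proof.* Part (i) is proved in Appendix A. For (ii), fix one equilibrium payoff function, and let $J$ be the convex hull of $f(\Sigma)$. By (i), condition (3) holds with the same $\psi$ in every equilibrium allocation.

The objective in (3) has strictly increasing differences in $(a,y')$. Hence every maximiser over $J$ for a given tolerance is weakly below every maximiser for a higher tolerance. For each $s$, the maximiser is therefore unique except at countably many values of $a$. These exceptions are negligible by Assumption 1. Let $Y$ be the smallest maximiser. ∎

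### 4.2 Equilibrium Wages and Firm Boundaries

Suppose that size is free and $f$ is concave. The *marginal product* of skill $s$ is
$$M(s,\sigma)\equiv f(\sigma)+\frac{d}{dt}f\big((1-t)\sigma+t\delta_s\big)\Big|_{t=0+}\in(-\infty,\infty].$$
I call $f$ *smooth* if marginal products exhaust output, that is, if $\int M(s,\sigma)\,d\sigma(s)=f(\sigma)$ for all $\sigma$.

**Theorem 2 (The Ladder).** *Suppose that size is free and that $f$ is concave and smooth.*

*(i) Equilibrium payoffs are unique, and so is almost every worker's wage. In every viable firm, almost every member earns*
$$w=y+\beta\,\big(M(s,\sigma)-y\big). \tag{4}$$

*(ii) On a set of firms of full $\tau$-measure, $y<y'$ implies $\beta<\beta'$.*

*(iii) For each $y$, almost every worker with $Y(z)=y$ earns exactly $y$ and has marginal product $y$.*

*Proof.* (i) Let $\pi$ be viable and $z\in Z$. Inequality (1) holds for $(1-t)\pi+t\delta_z$, and is an equality at $t=0$. Differentiating at $t=0$ gives
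$$u(z)\ge ay+\beta\big(M(s,\sigma)-y\big).$$
Both sides have $\pi$-mean $\beta y$, so they are equal $\pi$-almost everywhere. This is (4).

Now fix an equilibrium allocation. By Theorem 1(i), every equilibrium payoff function satisfies this equality for almost every worker. All such functions therefore agree $H$-almost everywhere, and hence on $Z$ by continuity. Wages are then $u+(1-a)Y$.

(ii) Consider viable firms in which almost every member has a unique maximiser over $J$ in (3). These have full measure. Merge two of them in equal proportions. By (1) and concavity,
$$\frac{\beta y+\beta'y'}2\ \ge\ \frac{\beta+\beta'}2\,f\Big(\frac{\sigma+\sigma'}2\Big)\ \ge\ \frac{\beta+\beta'}2\cdot\frac{y+y'}2 .$$
Thus $(\beta-\beta')(y-y')\ge0$.

Suppose that $y<y'$ and $\beta=\beta'$. Then both inequalities are equalities, so the merged firm is viable and has average wage $(y+y')/2$. By Lemma 1, the members of the first firm have two maximisers, a contradiction.

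(iii) Suppose that $H(Y=y)>0$, and merge all firms with average wage $y$ into one firm $\pi$. Then $\int u\,d\pi=\beta y$, and concavity gives $f(\sigma)\ge y$. By (1), $\pi$ is viable and $f(\sigma)=y$.

The firm $\pi$ is $H$ conditioned on a set of positive measure, so it inherits Assumption 1. Split each of its skill groups at the median tolerance. This yields firms $\pi^-$ and $\pi^+$ with the same composition $\sigma$ and with $\beta^-<\beta<\beta^+$. Their surpluses average to $V(\pi)$, so both are viable.

A worker's wage $u+(1-a)y$ is the same in $\pi^\pm$ as in $\pi$. By (4), $(\beta^\pm-\beta)(M-y)=0$ almost everywhere under $\pi^\pm$. Hence $w=y$. Applying (4) in the worker's actual firm shows that her marginal product there is $y$ too. ∎

**Wage Compression.** If $a\le1$, formula (4) is Frank's flattened pay schedule, with its slope identified as the workforce's mean tolerance. By (ii), compression is strongest in the lowest-paying firms. Moreover, $y-\psi(s,y)$ is then non-decreasing in $y$, so higher firms pay more at every skill level. The market is frictionless, and yet it displays firm wage premia.

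**Why Not One Firm?** If all workers had the same tolerance, the equilibrium would maximise output, and a single firm employing everyone would be an equilibrium. Part (iii) shows that any atomless dispersion in tolerance, however small, destroys this outcome. Workers whose pay differs from their firm's average are spread over a continuum of distinct firms.

#### 4.2.1 Wage Inequality

**Corollary 1.** *Under the conditions of Theorem 2, if $a\le1$ then wages are a mean-preserving contraction of marginal products. If $f$ is also linear, they are a mean-preserving contraction of the wages that would prevail without relative concerns.*

*Proof.* Within a firm, $w=(1-\beta)y+\beta M$, and $M$ has mean $y$. For convex $g$, Jensen's inequality gives
$$\int g(w)\,d\pi\le(1-\beta)g(y)+\beta\int g(M)\,d\pi\le\int g(M)\,d\pi.$$
Integrate over firms. If $f$ is linear, then $M$ does not depend on $\sigma$ and equals the wage without relative concerns. ∎

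Supermodular pair production yields a linear $f$ (Section 3.4). Gola shows that relative concerns lower the variance of wages under such production, in three classes of economies. With free firm size, they lower inequality in the convex order for every distribution of traits.

## 5. Technological Change, Sorting and Outsourcing

**Definition 2.** An allocation $\tau'$ is *at least as segregated* as $\tau$, written $\tau'\succeq\tau$, if $\int\Gamma(\sigma)\,d\tau'\ge\int\Gamma(\sigma)\,d\tau$ for every continuous convex function $\Gamma$ on $\Delta(S)$.

**Definition 3.** A technology $f_2$ is *more convex* than $f_1$ if $f_2=\phi\circ f_1$ for some continuous, convex and strictly increasing function $\phi$ on an interval.

With two skills I write $S=\{0,1\}$ and $\psi_s=\psi(s,\cdot)$. A composition is then a high-skill share $q$ in a closed set $Q\subset[0,1]$, and the population share is $\bar q\in(0,1)$. Let $\nu$ be the distribution of $q$ under $\tau$, let $q(t)$ be its quantile function, and set
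$$C(q)=\int(q-r)_+\,d\nu(r),\qquad K(t)=\int_0^tq(t')\,dt' .$$
These functions are convex conjugates: $K(t)\ge qt-C(q)$, with equality exactly when $t\in\partial C(q)$. The relation $\tau'\succeq\tau$ is equivalent to $C'\ge C$, and also to $K'\le K$, where primes here mark the objects belonging to $\tau'$.

This order is the Lorenz ordering of segregation curves (Lasso de la Vega and Volij, 2014). An increase in it raises the between-firm variance of skill, and the probability that a high-skill worker's colleague is high-skill. If $f$ is strictly increasing, the equilibrium $\nu$ is unique by Theorem 1(ii). By continuity, every point of its support is tight.

### 5.1 Sorting in Skills

**Theorem 3 (Technology and Segregation).** *Let $f_2$ be more convex than $f_1$, and let $\tau_i$ be an equilibrium allocation under $f_i$.*

*(i) For any skill space, if $\tau_1\succeq\tau_2$, then both allocations are equilibria under both technologies.*

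*(ii) If there are two skills and $f_1$ is strictly increasing, then $\tau_2\succeq\tau_1$.*

Part (i) says that a more convex technology cannot cause a fall in segregation. Part (ii) is much stronger, because $\succeq$ is only a partial order. The idea of its proof is that if segregation failed to rise, it would have to fall within some sub-population.

Both parts rest on the next lemma. It applies to any population and any set of compositions $\Sigma$.

**Lemma 2.** *Let $J\supset f(\Sigma)$ be a compact interval. Let $\psi:S\times J\to\mathbb R$ be bounded, upper semicontinuous in $s$, and continuous, convex and strictly increasing in $y$. Suppose that (2) holds on $\Sigma$.*

*Let $\tau$ be an allocation in which almost every composition is tight and almost every worker's $y$ maximises $ay-\psi(s,y)$ over $J$. Let $\tau'\preceq\tau$ be an allocation of the same population. Then, for every continuous, convex and non-decreasing $\phi$ on $J$,*
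$$\int\beta\,\phi(y)\,d\tau\ \ge\ \int\beta\,\phi(y)\,d\tau'.$$

*Proof.* Up to a constant, $\phi$ is a uniform limit of non-negative combinations of the functions $(y-y_0)_+$ with $y_0\in J$. It suffices to treat one such function. Define
$$v(z)=\max_{y\in J,\ y\ge y_0}\big[a(y-y_0)-\psi(s,y)+\psi(s,y_0)\big]\ge0,\qquad \Gamma(\sigma)=\Big(-\int\psi(s,y_0)\,d\sigma\Big)_+ .$$
For all $y\in J$,
$$a(y-y_0)_+\le v(z)+\mathbf 1\{y>y_0\}\big[\psi(s,y)-\psi(s,y_0)\big].$$
This is an equality if $y$ maximises the concave function $ay-\psi(s,y)$ over $J$, because $\max\{y,y_0\}$ then attains $v(z)$. Integrating over a firm and using (2) gives
$$\beta(y-y_0)_+\le\int v\,d\pi+\Gamma(\sigma). \tag{5}$$

For a tight composition,
$$-\int\psi(s,y_0)\,d\sigma=\int[\psi(s,y)-\psi(s,y_0)]\,d\sigma,$$
which has the sign of $y-y_0$. So (5) is an equality $\tau$-almost everywhere.

The term $\int v\,d\pi$ has the same mean under $\tau$ and $\tau'$. As $-\psi(\cdot,y_0)$ is an increasing limit of continuous functions, $\Gamma$ is an increasing limit of continuous convex functions. Its mean is therefore weakly higher under $\tau$. ∎

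*Proof of Theorem 3(i).* By Lemmas 1 and 2, $\tau_1$ yields at least as much $f_2$-surplus as $\tau_2$. So $\tau_1$ is an equilibrium under $f_2$. By Theorem 1(ii), almost every worker's firm has the same value of $f_2$ in both allocations, and hence the same value of $f_1$. The two allocations therefore yield the same $f_1$-surplus. ∎

I prove part (ii) in a local form, which is also needed for outsourcing.

**Lemma 3 (Local Comparison).** *Suppose that there are two skills. Fix an equilibrium under each of $f_1$ and $f_2$, and let $q_a<q_b$ be tight in the first. Let $\hat Q=Q\cap[q_a,q_b]$. Suppose that each $f_i$ is strictly increasing on $\hat Q\cup\operatorname{supp}\nu_i$, and that $f_2$ is more convex than $f_1$ on $\hat Q$.*

*If $C_1\le C_2$ at $q_a$ and at $q_b$, then $C_1\le C_2$ on $[q_a,q_b]$.*

*Proof. Step 1: allocations as convex functions.* Define a worker's *rank* as the mass of workers who have her skill and a lower tolerance. Let $k$ be a convex function on $[t_0,t_1]$ with slopes in $Q$. It *generates* an allocation, in which firm $t$ has composition $k'(t)$ and consists of high-skill workers of rank $k(t)$ and low-skill workers of rank $t-k(t)$.

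As $t$ runs uniformly over $[t_0,t_1]$, these firms employ exactly the high-skill workers with ranks in $[k(t_0),k(t_1)]$ and the low-skill workers with ranks in $[t_0-k(t_0),t_1-k(t_1)]$. This sub-population depends only on the endpoint values of $k$.

In equilibrium $i$, composition is non-decreasing in rank within each skill, by Theorem 1(ii). So almost every worker has the same composition as in the allocation generated by $K_i$.

*Step 2: a sub-population in which segregation falls.* Suppose that $C_1-C_2$ has a positive maximum over $[q_a,q_b]$, necessarily at an interior point $q$. Take $t^*\in\partial C_1(q)$. Maximality implies that $t^*\in\partial C_2(q)$. Define
$$\hat K(t)=\max_{r\in[q_a,q_b]}\,[rt-C_1(r)].$$
This function is convex, and its slope is $q_1(t)$ truncated to $[q_a,q_b]$. It satisfies
$$\hat K(t^*)=qt^*-C_1(q)<qt^*-C_2(q)=K_2(t^*).$$

Take $t_a\in\partial C_2(q_a)$ and $t_b\in\partial C_2(q_b)$, so that $t_a\le t^*\le t_b$. Then
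$$\hat K(t_a)\ge q_at_a-C_1(q_a)\ge q_at_a-C_2(q_a)=K_2(t_a),$$
and likewise $\hat K(t_b)\ge K_2(t_b)$. Hence there is an interval $(t_0,t_1)\subset(t_a,t_b)$ on which $\hat K<K_2$, with equality at both ends.

On this interval, $\hat K$ and $K_2$ generate allocations $\hat\tau$ and $\tau'$ of the same sub-population. Both use only compositions in $\hat Q$, and $\hat\tau\succeq\tau'$.

*Step 3: the old prices support $\hat\tau$.* Every composition in $\hat\tau$ is tight in the first equilibrium, since it is $q_a$, $q_b$ or a point of $\operatorname{supp}\nu_1$.

Let $t^-=\nu_1([0,q_a])$ and $t^+=\nu_1([0,q_b))$. On $[t^-,t^+]$ we have $\hat K=K_1$, so these firms' workers keep their old compositions. Firms with $t<t^-$ have composition $q_a$. Their workers rank below those of firm $t^-$, so their old compositions were at most $q_a$. Likewise, firms with $t>t^+$ have composition $q_b$, and their workers' old compositions were at least $q_b$.

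Thus each worker receives her old composition truncated to $[q_a,q_b]$. The objective in (3) for the first equilibrium is concave, so her new average wage maximises it over $J=[f_1(q_a),f_1(q_b)]$.

*Step 4: the contradiction.* Apply Lemma 2 with $\Sigma=\hat Q$. It shows that $\hat\tau$ yields at least as much $f_2$-surplus as $\tau'$. Replacing $\tau'$ by $\hat\tau$ in the allocation generated by $K_2$ therefore gives another equilibrium allocation under $f_2$.

By Theorem 1(ii), and because $f_2$ is injective on $\hat Q$, almost every worker has the same composition in $\hat\tau$ as in $\tau'$. Then $\hat K=K_2$ on $[t_0,t_1]$, a contradiction. ∎

*Proof of Theorem 3(ii).* Let $[q_a,q_b]$ be the convex hull of $\operatorname{supp}\nu_1$. Outside its interior, $C_1(q)=(q-\bar q)_+\le C_2(q)$. Inside, apply Lemma 3. ∎

Neither the convexity condition nor the restriction to two skills can be dropped.

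**Proposition 1.** *Let firm size be free.*

*(i) Suppose that there are two skills, and that $f_1$ and $f_2$ are strictly increasing, strictly concave and differentiable on $(0,1)$. Then $\tau_2\succeq\tau_1$ for every $H$ if and only if $f_2$ is more convex than $f_1$.*

*(ii) With three skills, there are a distribution $H$ and technologies $f_1,f_2$, both increasing functions of mean skill, such that $f_2$ is more convex than $f_1$ but $\tau_2\not\succeq\tau_1$.*

#### 5.1.1 Skill-Biased Technological Change

I consider two forms of SBTC with two skills.

- *Additive SBTC* is Gola's definition: $f_2(q)=f_1(q)+\lambda_0+\lambda q$, with $\lambda>0$.
- *CES SBTC* is a rise in $\theta\in(0,1)$, together with any change in $A>0$, in the technology
$$f(q)=A\,[\theta q^\eta+(1-\theta)(1-q)^\eta]^{1/\eta},\qquad\eta<1,$$
where $\eta=0$ stands for Cobb–Douglas. Here size is free and $f_1'(\bar q)>0$, so high-skill workers initially have the higher marginal product.

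**Corollary 2.**

*(i) Let $f_1$ be strictly increasing. Additive SBTC gives $\tau_2\succeq\tau_1$ if $f_1$ is concave on $Q$, and $\tau_1\succeq\tau_2$ if $f_1$ is convex on $Q$.*

*(ii) CES SBTC gives $\tau_2\succeq\tau_1$.*

*(iii) Suppose also that size is free, that $f_1$ is strictly concave and differentiable on $(0,1)$, and that each skill's tolerances have an interval as their support. Then in both cases $\nu_2\ne\nu_1$, unless the skills were already completely segregated.*

The intuition is as follows. Moving a high-skill worker up the ladder shifts output to a more tolerant workforce, which values it more. This gain is proportional to the skill gap $f'$. The cost is that the worker is less productive where her skill is abundant, and this cost is proportional to $-f''$. SBTC raises the gain relative to the cost. Theorem 3 shows that the resulting changes in workforces and wages never overturn this effect, anywhere on the ladder.

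### 5.2 Outsourcing

Keep two skills and free size, and let each skill's tolerances have an interval as their support. Let $f$ be strictly concave and differentiable on $(0,1)$, with $f'(\bar q)>0$. The low-skill marginal product $\ell(q)=f(q)-qf'(q)$ is then continuous and strictly increasing on $(0,1)$.

A firm may now hire out its low-skill employees at a market price $p$, or buy in such services at a price $\kappa(p)$. The transaction cost $c>0$ is either *per unit*, with $\kappa(p)=p+c$, or *proportional*, with $\kappa(p)=(1+c)p$. As in Gola (2024), workers compare their pay only with those on the same payroll.

An *equilibrium with outsourcing* consists of a price and an equilibrium of the economy in which $f$ is replaced by maximal net revenue per employee $R$, such that the market for services clears.

If $p>\ell(\bar q)$, firms use less low-skill labour than the economy has. If $\kappa(p)<\ell(\bar q)$, they demand more. So the price must lie in $P=[\kappa^{-1}(\ell(\bar q)),\ell(\bar q)]$. Each $p\in P$ defines a *band* $B=[q_-,q_+]\ni\bar q$ by
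$$\ell(q_-)=p,\qquad \ell(q_+)=\kappa(p).$$
I assume that, for each technology considered, all bands lie in $(0,1)$ and $f'>0$ on them. This holds whenever $c$ is small enough.

A firm whose payroll composition is inside the band does not trade. A firm outside it trades until it produces at the nearest end of the band. Hence $R$ equals $f$ on $B$ and follows the tangents to $f$ outside $B$. It is concave and strictly increasing.

Supply is $\mathsf S(q_-)$ and demand is $\mathsf D(q_+)$, where
$$\mathsf S(q)=\int(1-r/q)_+\,d\nu(r),\qquad \mathsf D(q)=\int(r/q-1)_+\,d\nu(r).$$
The function $\mathsf S$ is non-decreasing, $\mathsf D$ is non-increasing, and $\mathsf S(\bar q)=\mathsf D(\bar q)$.

**Theorem 4 (SBTC Raises Outsourcing).** *An equilibrium with outsourcing exists. Consider either additive SBTC with a per-unit cost, or CES SBTC with a proportional cost.*

*For every equilibrium before the change, there is one after it with at least as much outsourcing and at least as much segregation. For every equilibrium after the change, there is one before it with at most as much of each. In particular, the smallest and the largest equilibrium volumes of outsourcing both weakly increase.*

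Theorem 3 does not apply directly. When the price moves, so does the band, and $R$ becomes more concave in the region that the band enters. The following lemma shows that a comparison on one side of the market is enough to control this effect. Sub- and superscripts 1 and 2 refer to the economies before and after the change.

**Lemma 4.** *Take any band $B_i$ of $f_i$, not necessarily market-clearing. Let $S_i$ and $D_i$ be the resulting supply and demand. Each of the following implies that $\tau_2\succeq\tau_1$, $S_2\ge S_1$ and $D_2\ge D_1$:*

*(a) $B_2\subset B_1$;*

*(b) $q_-^2\ge q_-^1$ and $D_2\ge D_1$;*

*(c) $q_+^2\le q_+^1$ and $S_2\ge S_1$.*

*Proof of Theorem 4.* Revenue $R$ is continuous in $p$, uniformly in $q$, and the associated $\nu$ is unique. By the maximum theorem, supply and demand are continuous on $P$. At the top of $P$ we have $q_-=\bar q$, so supply is at least demand. At the bottom we have $q_+=\bar q$, and the reverse holds. So an equilibrium exists.

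Next, every band of $f_1$ contains a band of $f_2$, and every band of $f_2$ lies in a band of $f_1$. In the additive case $\ell_2=\ell_1+\lambda_0$, so the bands coincide. In the CES case, SBTC raises $\ell'/\ell$ by (6) in Appendix A. The claim then follows by continuously shrinking a band towards $\bar q$, or widening it.

Take an equilibrium under $f_1$ with volume $X$. Start the new economy at a price whose band lies in $B_1$. By (a), $S_2\ge X$ and $D_2\ge X$ there.

Suppose that $D_2\ge S_2$ at this price. Raise the price until the market first clears, at $p^*$. Along the way $q_-^2\ge q_-^1$. If $D_2(p^*)<X$, then $D_2=X$ at some price before $p^*$. At that price (b) gives $S_2\ge X=D_2$, although demand strictly exceeds supply before $p^*$. Hence $D_2(p^*)\ge X$, and (b) gives $\tau_2\succeq\tau_1$. If instead $S_2>D_2$ at the start, lower the price and use (c) in the same way.

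Conversely, take an equilibrium under $f_2$ with volume $X$. Start the old economy at a band containing $B_2$, so that $S_1\le X$ and $D_1\le X$ by (a). If $S_1\ge D_1$, lower the price until the market first clears. If $D_1$ exceeded $X$ at that point, it would equal $X$ earlier. There (b) would give $S_1\le X=D_1$, a contradiction. So the volume is at most $X$, and (b) gives $\tau_2\succeq\tau_1$. If $D_1>S_1$ at the start, raise the price and use (c). ∎

The equilibrium identified in the proof is the one reached by letting the contract price adjust in the direction of excess demand.

### 5.3 Discussion

**The Role of Heterogeneity.** With identical relative concerns, every firm has composition $\bar q$ and nothing is outsourced. Under Assumption 1, outsourcing is positive for all small $c$. Indeed, as $c\to0$, $R$ converges to the tangent to $f$ at $\bar q$. The equilibrium for that technology has $\nu\ne\delta_{\bar q}$ by Theorem 2(iii), so the volume converges to $\mathsf S(\bar q)>0$.

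**Teams of Two.** In Gola's outsourcing model, revenue per employee is an increasing and concave function on $\{0,\frac12,1\}$. At a fixed bargaining weight, SBTC adds an increasing affine function to it. His finding that more teams outsource is thus, in weak form, the three-point case of Corollary 2(i).

## 6. Concluding Remarks

Once firms choose their size, heterogeneous relative concerns organise the labour market into a ladder with unique wages. This requires no symmetry in the distribution of traits and no parametric technology. With two skill groups, SBTC raises segregation and outsourcing however relative concerns are distributed, and however they are correlated with skill. That robustness is useful, because relative concerns are difficult to measure.

The results have three limits. Utility is linear in relative pay. The increase in segregation is proved for two skill groups, and Proposition 1(ii) shows that Theorem 3(ii) does not extend to three without further assumptions. Finally, I have signed the effect of SBTC on the between-firm dispersion of skill, but not on the between-firm dispersion of wages.

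## Appendix A. Omitted Proofs and Derivations

### Proof of Theorem 1(i)

The set of firms is weakly compact, $V$ is continuous, and placing each type in its own firm is an allocation. Consider
$$\mathcal L(\tau,u)=\int u\,dH+\int\Big(V(\pi)-\int u\,d\pi\Big)d\tau,$$
where $\tau$ ranges over all distributions over firms and $u$ over $C(Z)$. This function is affine and continuous in each argument, and the first argument ranges over a compact convex set. By the minimax theorem (Sion, 1958), $\max_\tau\inf_u\mathcal L=\inf_u\max_\tau\mathcal L$.

The left side is the maximal surplus over allocations. After shifting $u$ by a constant, the right side is the infimum of $\int u\,dH$ subject to (1). It remains to show that this infimum is attained, since all the claims then follow by complementary slackness.

Suppose that size is free and $f$ is Lipschitz. Then $V$ has some Lipschitz constant $L$. Given $u$ satisfying (1), define
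$$\hat u(z)=\min_{z'\in Z}\,[u(z')+L\,d(z,z')].$$
Then $\hat u\le u$, and $\hat u$ is $L$-Lipschitz. For a firm $\pi$, let $\pi'$ be its image under a measurable selection of minimisers. Then
$$\int\hat u\,d\pi\ \ge\ \int u\,d\pi'+L\,W_1(\pi,\pi')\ \ge\ V(\pi')+L\,W_1(\pi,\pi')\ \ge\ V(\pi),$$
so $\hat u$ satisfies (1).

If $S$ is finite, minimise only over $z'$ with the same skill as $z$, and take $d=|a-a'|$ and $L=\max|f|$. Then $\pi'$ has the same composition as $\pi$, and the same argument applies.

In both cases we obtain an equicontinuous minimising sequence. It is bounded below by (1) applied to single-type firms. It is bounded above because its integrals are bounded and, when $S$ is finite, each skill has positive mass. The Arzelà–Ascoli theorem gives a minimiser. ∎

### Proof of Proposition 1

In both parts I construct a population with finitely many types such that, under each technology, all surplus-maximising allocations have the same distribution of compositions, and $\tau_2\not\succeq\tau_1$.

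This suffices. Add to each tolerance an independent term that is uniform on $[\varepsilon,2\varepsilon]$. The perturbed population satisfies the assumptions of the model, and maximal surplus changes by $O(\varepsilon)$. As $\varepsilon\to0$, every limit of its equilibrium allocations therefore maximises surplus for the finite population. The relation $\succeq$ is closed, so it fails for small $\varepsilon$.

**(i)** Sufficiency is Theorem 3(ii). Suppose that $f_2$ is not more convex than $f_1$. Then $\rho=f_2'/f_1'$ satisfies $\rho(q)>\rho(q')$ for some $0<q<q'<1$.

Let $g_i(\xi)=f_i(\xi/(1+\xi))$, which is strictly increasing and strictly concave. Let $\xi_0=q/(1-q)$ and $\xi_0'=q'/(1-q')$. Give half of the low-skill workers tolerance $a=1/g_1'(\xi_0)$, and the other half tolerance $a'=1/g_1'(\xi_0')>a$. Let there be $(\xi_0+\xi_0')/2$ high-skill workers per low-skill worker, all with tolerance zero.

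An allocation assigns to each low-skill worker a ratio $\xi$ of high- to low-skill workers in her firm. The only constraint is that the mean ratio is at most $(\xi_0+\xi_0')/2$. By strict concavity and monotonicity, the optimum is unique and gives the two halves ratios $\xi\le\xi'$ with $\xi+\xi'=\xi_0+\xi_0'$.

Under $f_1$, the first-order condition holds at $(\xi_0,\xi_0')$. Under $f_2$,
$$ag_2'(\xi_0)=\rho(q)>\rho(q')=a'g_2'(\xi_0'),$$
so $\xi>\xi_0$. The lowest high-skill share rises, which is incompatible with $\tau_2\succeq\tau_1$.

**(ii)** Let skills $0,1,2$ have masses in the ratio $14:7:1$ and tolerances $10,9,2$. (Multiplying all tolerances by a constant does not affect allocations.) Let $m$ denote a firm's mean skill, and set
$$f_1=m,\qquad f_2=m+100\,(m-1.9)_+ .$$
For a firm with shares $(\sigma_0,\sigma_1,\sigma_2)$,
$$\beta m-\int as\,d\pi=\sigma_0\sigma_1+16\sigma_0\sigma_2+7\sigma_1\sigma_2 .$$

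Under $f_1$, let $u-as$ equal $\frac14,\frac14,\frac{49}4$ for the three types. Then
$$\int u\,d\pi-V(\pi)=\tfrac14(\sigma_0-\sigma_1-7\sigma_2)^2+2\sigma_1\sigma_2\ge0 .$$
The viable firms are $(\frac12,\frac12,0)$ and $(\frac78,0,\frac18)$, and they can employ the whole population. The optimum therefore has mean skills $\frac12$ and $\frac14$.

Under $f_2$, let $u-as$ equal $\frac19,\frac49,20$. Put $d=1-\sigma_2$, so that $m\le2-d$ and $\beta\le2+8d$. Then
$$\int u\,d\pi-V(\pi)\ \ge\ \tfrac19(\sigma_0-2\sigma_1)^2+\big[(1-d)(20-16d)-(2+8d)(10-100d)_+\big].$$
The bracket equals $84d+816d^2$ for $d\le0.1$, and $(1-d)(20-16d)$ otherwise. It is positive unless $d\in\{0,1\}$, where it is zero. The viable firms are $(\frac23,\frac13,0)$ and $(0,0,1)$, and they can employ the whole population.

The lowest mean skill rises from $\frac14$ to $\frac13$, so $\tau_2\not\succeq\tau_1$. ∎

### Proof of Corollary 2

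**(i)** Extend $f_1$ and $f_2$ to $[0,1]$ by linear interpolation. If $f_1$ is concave, then $f_2=\phi\circ f_1$ with $\phi(y)=y+\lambda_0+\lambda f_1^{-1}(y)$, which is convex. If $f_1$ is convex, then $f_1=\phi\circ f_2$ with $\phi(y)=y-\lambda_0-\lambda f_2^{-1}(y)$, which is convex. Apply Theorem 3(ii).

**(ii)** The ratio of high- to low-skill marginal products is
$$\omega(q)=\frac\theta{1-\theta}\Big(\frac q{1-q}\Big)^{\eta-1}.$$
We have $f'=(\omega-1)\ell$, $f=(1-q+q\omega)\ell$ and $\ell'=-qf''$. Differentiating $\omega=1+f'/\ell$ gives
$$-\frac{f''}{f'}=\frac{1-\eta}{q(1-q)}\cdot\frac{\omega}{(\omega-1)(1-q+q\omega)},\qquad \frac{\ell'}{\ell}=\frac{1-\eta}{1-q}\cdot\frac{\omega}{1-q+q\omega}. \tag{6}$$
The first expression is strictly decreasing in $\omega>1$, and the second is increasing in $\omega$. SBTC raises $\omega$. So $f_2'/f_1'$ is positive and strictly increasing below the peak of $f_1$.

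Next, under either technology, every tight composition lies strictly below the peak $q^*$. Some tight $q$ satisfies $q\le\bar q<q^*$. Suppose that $q'>q^*$ is also tight. Since each $\psi_s$ is strictly increasing, the affine function
$$r\mapsto(1-r)\psi_0(f(q^*))+r\psi_1(f(q^*))$$
is positive at $q$ and at $q'$. It is then positive at $q^*$, contrary to (2). If $q^*$ itself were tight, (4) would give $\psi_s(f(q^*))=0$ for both skills. Then $\psi_s(f(q))<0$ for both, contrary to the tightness of $q$.

Lemma 3 therefore applies on the convex hull of $\operatorname{supp}\nu_1$, as in the proof of Theorem 3(ii).

**(iii)** In both cases $\rho=f_2'/f_1'$ is strictly increasing on the relevant range. Suppose that $\nu_1=\nu_2$. Then almost every worker has the same composition under both technologies, so $\tau_1$ is an equilibrium under both. Write $q(a)$ for the composition of a low-skill worker's firm.

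By Theorem 2(iii), $\nu_1$ has no atoms in $(0,1)$. If it puts mass there, we can pick low-skill workers $a<a'$, outside all exceptional null sets, with compositions $0<q<q'<1$. Let $\alpha_i$ and $\alpha_i'$ be their shortfalls from average pay under $f_i$. By (4), $\alpha_i=q\beta f_i'(q)>0$. Hence $\alpha_2=\rho(q)\alpha_1$, and likewise $\alpha_2'=\rho(q')\alpha_1'$.

We also have $\alpha_i=af_i(q)-u_i(0,a)$. By (3) and continuity, $u_i(0,\cdot)$ is convex on its interval, with derivative $f_i(q(\cdot))$ almost everywhere. Therefore
$$\alpha_i'-\alpha_i=a\,[f_i(q')-f_i(q)]+\int_a^{a'}[f_i(q')-f_i(q(b))]\,db .$$
Each bracket for $i=2$ is at most $\rho(q')$ times the same bracket for $i=1$. So
$$\rho(q')\alpha_1'-\rho(q)\alpha_1\le\rho(q')(\alpha_1'-\alpha_1).$$
This says that $\rho(q')\le\rho(q)$, a contradiction. ∎

### Proof of Lemma 4

I begin with two facts about an equilibrium under a revenue function $R$. Let
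$$e(q)=(1-q)\psi_0(R(q))+q\psi_1(R(q)),$$
which is non-positive by (2).

**Fact 1.** *If $q\in(0,1)$ is tight and $R$ is affine near $q$, then any subgradients $a_s$ of $\psi_s$ at $R(q)$ satisfy $a_1\le a_0$.*

Replace each $\psi_s$ in $e$ by its supporting line. Near $q$, this gives a quadratic that lies below $e\le0$ and vanishes at $q$. Its leading coefficient $(a_1-a_0)R'$ must be non-positive.

**Fact 2.** *Let $q'<q''$ be adjacent points of $\operatorname{supp}\nu$, and suppose that some point between them is not tight. Then each $\psi_s$ is affine on $[R(q'),R(q'')]$, and the slopes satisfy $a_1>a_0$.*

The subgradients of $\psi_s$ lie in the interval that supports the tolerances of skill $s$. If $\psi_s$ had two different subgradients inside $(R(q'),R(q''))$, a positive mass of workers would have tolerances strictly between them. By (3), they would work in firms with compositions in $(q',q'')$, and there are none.

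So on $[q',q'']$, the function $e$ equals $[(1-q)a_0+qa_1]R(q)$ plus an affine function. Suppose that $a_1\le a_0$. As $R$ is increasing and concave, $e$ is then concave on this interval. It vanishes at both ends and is non-positive, so it vanishes throughout, a contradiction.

Now let $\Delta=C_1-C_2$. For $q>0$,
$$\Delta(q)/q=\mathsf S_1(q)-\mathsf S_2(q)=\mathsf D_1(q)-\mathsf D_2(q).$$
In each case it suffices to show that $\Delta\le0$. The remaining inequalities then follow from the monotonicity of $\mathsf S$ and $\mathsf D$.

The ratio $R_2'/R_1'$ is continuous. It is non-decreasing on $B_1\cap B_2$, where it equals $f_2'/f_1'$. It is also non-decreasing on each side of $B_2$, where $R_2'$ is constant and $R_1'$ is non-increasing. Let $[q_{\min},q_{\max}]$ be the convex hull of $\operatorname{supp}\nu_1$, and recall that $\Delta\le0$ outside its interior.

**(a)** Here $R_2$ is more convex than $R_1$ on $[0,1]$, and Theorem 3(ii) applies.

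**(b)** By (a), we may assume that $q_+^1<q_+^2$. Then $R_2$ is more convex than $R_1$ on $[0,q_+^1]$, and also on $[q_+^2,1]$. For $q\in[q_+^1,q_+^2]$,
$$\mathsf D_1(q)\le D_1\le D_2\le\mathsf D_2(q),$$
so $\Delta\le0$ there.

*Case 1: every $q$ with $q_+^1\le q\le q_{\max}$ is tight in the first economy.* Apply Lemma 3 to $[q_{\min},\min\{q_+^1,q_{\max}\}]$. If $q_+^2<q_{\max}$, apply it also to $[q_+^2,q_{\max}]$. This gives $\Delta\le0$ everywhere.

*Case 2: some such $q$ is not tight.* It lies between adjacent points $q'<q''$ of $\operatorname{supp}\nu_1$, and Fact 2 gives slopes $a_1>a_0$. Since $R_1$ is affine above $q_+^1$, Fact 1 shows that neither $q'$ nor $q''$ lies in $(q_+^1,1)$. Hence $q'\le q_+^1$ and $q''=1$.

It follows that $C_1$ is affine on $[q',1]$, so $\Delta$ is concave there. Since $\Delta(q_+^2)\le0=\Delta(1)$, we get $\Delta\le0$ on $[q',q_+^2]$. Lemma 3 extends this to $[q_{\min},q']$.

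It remains to treat $[q_+^2,1]$. If $\nu_2((q_+^2,1))=0$, then $\Delta$ is affine there, and we are done. Suppose instead that this mass is positive.

By (3) in the first economy, low-skill workers have tolerance at most $a_0$, while the workers at $q=1$ have tolerance at least $a_1>a_0$. In the second economy, Fact 1 implies that the high-skill employees of firms with $q\in(q_+^2,1)$ have tolerance at most $a_0$. Composition is non-decreasing in tolerance, so almost all high-skill workers with tolerance at least $a_1$ work at $q=1$ in the second economy.

Thus $\nu_2(\{1\})\ge\nu_1(\{1\})$. For $q\in[q_+^2,1]$, this gives
$$\mathsf D_1(q)=\nu_1(\{1\})(1/q-1)\le\mathsf D_2(q).$$

**(c)** This is the mirror image of (b). We may assume that $q_-^2<q_-^1$. Then $R_2$ is more convex than $R_1$ on $[0,q_-^2]$ and on $[q_-^1,1]$. In between, $\mathsf S_1(q)\le S_1\le S_2\le\mathsf S_2(q)$.

If every $q$ with $q_{\min}\le q\le q_-^1$ is tight, Lemma 3 applies on both sides as in Case 1. Otherwise, Facts 1 and 2 show that $0$ and some $q''\ge q_-^1$ are adjacent in $\operatorname{supp}\nu_1$, with slopes $a_1>a_0$. Concavity of $\Delta$ on $[0,q'']$ gives $\Delta\le0$ on $[q_-^2,q'']$, and Lemma 3 extends this to $[q'',q_{\max}]$.

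On $[0,q_-^2]$, the function $\Delta$ is affine unless $\nu_2((0,q_-^2))>0$. In the latter case, note that all high-skill workers have tolerance at least $a_1$. By Fact 1, so do the low-skill employees of second-economy firms with $q\in(0,q_-^2)$. The workers at $q=0$ in the first economy have tolerance at most $a_0<a_1$, so they remain at $q=0$. Hence
$$\mathsf S_1(q)=\nu_1(\{0\})\le\nu_2(\{0\})\le\mathsf S_2(q)\quad\text{on }(0,q_-^2].\qquad∎$$
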